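\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newenvironment{pf}{\noindent{\bf Proof.}\enspace}{\hfill$\Box$\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of #1.}\enspace}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\title{\Large\textbf{Compactness and multiplicity results for the constant Webster scalar curvature problem on generic CR three-manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.} We study the set of all solutions of the CR Yamabe problem on a closed three dimensional CR manifold of positive Yamabe class, assuming neither embeddability nor any sign of the mass. We prove that this set is compact under an explicit condition on the Green's function, which holds for an open and dense set of CR structures. For generic structures the solutions are finite in number and satisfy Morse inequalities, with correction terms carried by certain domains in the configuration spaces of the manifold. The Euler characteristics of these domains determine the Leray--Schauder degree. In contrast with the Riemannian value $-1$, every integer occurs as the degree on $\mathbb S^3$, and blow-up can occur at any number of points.}

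{\footnotesize\noindent{\bf Mathematics Subject Classification (2020):} 32V20, 53C21, 35B44, 58E05.}

\section{Introduction}

Let $M$ be a closed connected three-manifold with a contact form $\theta$, and let $J$ be a strictly pseudoconvex CR structure on $\ker\theta$. Write $L=-\Delta_\theta+\frac14R_\theta$, where $\Delta_\theta$ is the sublaplacian and $R_\theta$ the Webster scalar curvature. The form $u^2\theta$ has curvature $4K$ exactly when $Lu=Ku^3$. This paper is about constant $K$, that is, about the CR Yamabe equation
$$
(P)\qquad\begin{cases}Lu=u^3&\mbox{in }M,\\ u>0&\mbox{in }M.\end{cases}
$$
We denote by $\mathcal J$ the set of smooth structures $J$ on $\ker\theta$ for which $L$ is positive definite, with the $C^\infty$ topology. By Jerison--Lee \cite{JL} and Gamara \cite{G1}, $(P)$ has a solution for every $J\in\mathcal J$. The natural next questions are whether the solutions form a compact set, and how many there are.

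For a Morse function $K$, a matrix attached to finite sets of critical points of $K$ governs these questions. It leads to the Euler--Hopf criterion of Gamara \cite{G2} and to the multiplicity bounds of Chtioui, Ould Ahmedou and Yacoub \cite{COY}, both on spherical manifolds, and to the degree formula of Afeltra \cite{Af2} on general ones. These results require isolated critical points and do not apply to $(P)$.

In Riemannian geometry, Schoen's program \cite{Sc,KMS} derives compactness, the degree $-1$ and Morse inequalities from the positive mass theorem, in dimensions at most $24$ and away from the round sphere. Afeltra \cite{Af1} proved compactness for $(P)$ when the mass is positive at every point; see \cite{APH} for dimension five. By \cite{CMY1,T}, this covers the embeddable structures other than the standard sphere. However, embeddability is exceptional in dimension three \cite{BE}. Without it the mass can be negative \cite{CMY2}, and compactness can fail \cite{AP}. Our aim is to carry out the program with no hypothesis on the mass.

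We need some notation. Let $G$ be the Green's function of $L$, normalized so that $G(x,\cdot)=|\xi|^{-2}+A_x+o(1)$ in normal coordinates $\xi$ at $x$. The number $A_x$ is a positive multiple of the mass at $x$. Let $\mathcal C_k$ be the manifold of unordered $k$-tuples of distinct points of $M$. To $x=\{x_1,\dots,x_k\}$ we attach the matrix $\M(x)$ given by
\begin{equation}
\M_{ii}=-A_{x_i},\qquad \M_{ij}=-G(x_i,x_j)\quad\mbox{for }i\ne j.
\end{equation}
Its least eigenvalue $\rho_k(x)$ is simple and smooth in $x$. We set
$$\Omega_k=\{x\in\mathcal C_k:\ \rho_k(x)>0\}.$$
If $\rho_k(x)\ge0$, then $G(x_i,x_j)^2\le A_{x_i}A_{x_j}$, so the points $x_i$ are uniformly separated. Hence $\{\rho_k\ge0\}$ is compact, and it is empty for large $k$. We say that $J$ satisfies condition $(C)$ if
$$(C)\qquad 0\mbox{ is a regular value of }\rho_k\mbox{ for every }k\ge1 .$$

\begin{thm}\label{t:comp}
If $J\in\mathcal J$ satisfies $(C)$, then the set $\mathcal S$ of solutions of $(P)$ is compact in $C^\infty(M)$. Condition $(C)$ holds on an open and dense subset of $\mathcal J$. For $J$ in a residual subset of $\mathcal J$, the set $\mathcal S$ is finite and all its elements are nondegenerate.
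\end{thm}

Under $(C)$, let $\deg(J)$ be the Leray--Schauder degree of $u\mapsto u-L^{-1}(u^3)$ on $\{u\in C^0(M):\Lambda^{-1}<u<\Lambda\}$ for large $\Lambda$. Let $morse(u)$ be the number of negative eigenvalues of $L-3u^2$. On each $\overline\Omega_k$ choose any Morse function $h_k$ which is positive inside and vanishes, with nonzero differential, on the boundary. Let $\mathcal F$ be the set of critical points of all the $h_k$. For $y\in\mathcal F\cap\Omega_k$ put
$$\iota(y)=k+\mbox{(Morse index of $h_k$ at $y$)}.$$

\begin{thm}\label{t:morse}
Let $J\in\mathcal J$ satisfy $(C)$. Then
\begin{equation}\label{e:deg}
\deg(J)=-1-\sum_{k\ge1}\chi(\Omega_k).
\end{equation}
If the solutions are nondegenerate, there is a polynomial $q$ with nonnegative integer coefficients such that
\begin{equation}\label{e:morse}
\sum_{u\in\mathcal S}t^{morse(u)}+\sum_{y\in\mathcal F}t^{\iota(y)}=t+(1+t)\,q(t).
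\end{equation}
\end{thm}

When the mass is positive, $\rho_k<0$ for all $k$. We then recover the compactness result of \cite{Af1} for $(P)$, and \eqref{e:morse} has the same form as in Riemannian geometry. In general we obtain the following bound.

\begin{cor}
For generic $J\in\mathcal J$ we have $\ \big|1+\sum_k\chi(\Omega_k)\big|\le\#\mathcal S<\infty$.
\end{cor}

The correction terms do occur, and they can take any value.

\begin{thm}\label{t:ex}
Let $M=\mathbb S^3$ with its standard contact structure.
\begin{enumerate}
\item Every integer equals $\deg(J)$ for some $J\in\mathcal J$ satisfying $(C)$.
\item For every $k\ge1$ there is a convergent sequence $J_\nu\to J$ in $\mathcal J$, with solutions $u_\nu$ of $(P)$ for $J_\nu$ which concentrate at exactly $k$ points.
\end{enumerate}
\end{thm}

Condition $(C)$ is also close to being necessary. Outside an exceptional set of infinite codimension, its failure at $J$ produces blow-up for structures tending to $J$; see Proposition \ref{p:conv}. We do not claim that it produces blow-up for $J$ itself.

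The closest model for Theorem \ref{t:morse} is the work of Bahri, Li and Rey \cite{BLR} on the Dirichlet problem in Euclidean domains, where the analogues of $(C)$ and $\Omega_k$ appear. As in \cite{Li,Af2} we count solutions through subcritical approximation, and we take the description of blow-up from \cite{Af1,Af2}. The additional difficulty is to locate the blow-up points. Translating a bubble of scale $\e$ in the Reeb direction costs a factor $\e^{-2}$, while the force to be detected has size $\e^2$. We avoid this loss by keeping the bubble fixed and moving the CR structure by contact diffeomorphisms which carry normal charts to normal charts.

The paper is arranged as follows. Section 2 contains the variational framework. The critical points at infinity are studied in Section 3. Theorems \ref{t:comp} and \ref{t:morse} are proved in Section 4, and Theorem \ref{t:ex} in Section 5.

\section{Variational framework and loss of compactness}

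Integrals are taken with respect to $\theta\wedge d\theta$, and $\nabla$ is the horizontal gradient. Let $\mathcal S^r_j$ be the space of functions with $j$ horizontal derivatives in $L^r$. We give $H=\mathcal S^2_1(M)$ the norm $\|u\|^2=Q(u)=\int uLu$. By \cite{FS}, $H\subset L^4$, $\mathcal S^3_2\subset C^0\cap H$, and $L:\mathcal S^3_2\to L^3$ is an isomorphism. For small $\tau\ge0$, the nonzero critical points of
$$I_\tau(u)=\frac12Q(u)-\frac1{4-\tau}\int_Mu_+^{4-\tau}$$
are the positive solutions of $Lu=u^{3-\tau}$.

On the Heisenberg group $\Hh\ni\xi=(z,t)$ we use the norm $|\xi|=(|z|^4+t^2)^{1/4}$, the dilations $\delta_\mu$, and the field $Z=\partial_z+i\bar z\partial_t$. The standard contact form $\theta_0$ is scaled so that
$$U=\big|1+|z|^2-it\big|^{-1}\quad\mbox{solves}\quad L_0U=U^3 .$$
Put $\omega=\int U^3$ and $S=\int U^4$. Then $L_0|\xi|^{-2}$ is $\omega$ times the Dirac mass at $0$.

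If $\psi$ is a contact map with $\psi^*\theta=\lambda\theta$, we write $\psi^*u=\lambda^{1/2}\,u\circ\psi$, and $\psi_*$ for the inverse operation. The same convention applies to maps from $(\Hh,\theta_0)$. Conformal covariance reads $Q_{\psi^*J}(\psi^*u)=Q_J(u)$.

In a contact chart $\Phi$, the structure $\Phi^*J$ is spanned by $Z+E\bar Z$ for a complex function $E$. We write $E=O_m$ if its Taylor series at $0$ contains only terms of weight at least $m$, where $z$ has weight one and $t$ has weight two. We call $\Phi$ a {\it normal chart at} $x$ if $\Phi(0)=x$, $\Phi^*\theta=\theta_0$ at $0$, and $E=O_3$.

\begin{lem}\label{l:chart}
There are normal charts $\Phi_x$, defined on a fixed ball, which depend smoothly on $J$, on $x$ and on a unit horizontal vector at $x$. Rotating the vector composes $\Phi_x$ with a rotation of $z$. One can also arrange $E=O_4$.
\end{lem}

\begin{pf}
Moser's proof of Darboux's theorem gives such a family with $E=O_1$. Suppose $E=O_m$. The flow of a real homogeneous contact Hamiltonian $h$ of weight $m+2$ changes the part of $E$ of weight $m$ by a fixed nonzero multiple of $ZZh$. For $m=1,2,3$ these Hamiltonians form spaces of dimensions $6,9,12$. The kernels of $ZZ$ correspond to CR vector fields and have dimensions $2,1,0$. The targets have real dimensions $4,8,12$. So $ZZ$ is onto, and we remove the terms successively, using rotation equivariant right inverses.
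\end{pf}

In a normal chart, $L=L_0+O_3\nabla^2+O_2\nabla+O_1$. Fix a cut-off function $\kappa(|\xi|)$ equal to $1$ near $0$, and set $\Gamma_x=(\Phi_x)_*(\kappa|\xi|^{-2})$. Apart from the Dirac mass, $L\Gamma_x$ is a function $r_x=O(|\xi|^{-1})$, which lies in $L^3$. Thus
\begin{equation}\label{e:green}
G(x,\cdot)=\Gamma_x-L^{-1}r_x,\qquad A_x=-(L^{-1}r_x)(x).
\end{equation}
The number $A_x$ does not depend on the normal chart. Indeed, by the preceding proof, two normal charts differ by a CR automorphism fixing $0$ and by terms of relative weight at least three. The automorphism preserves $|\xi|^{-2}$ under our pull-back, and the other terms change it by $O(|\xi|)$. For the same reason $A_x$ is, up to normalization, the constant which gives the mass in \cite{CMY1}.

\begin{lem}\label{l:green}
\begin{enumerate}
\item Suppose $J_\nu\to J$ uniformly together with the horizontal derivatives of order at most three. Then $A$ converges uniformly, and $G$ converges locally uniformly off the diagonal.
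\item Let $J_s$ be a smooth family for which $\Phi_{x_1},\dots,\Phi_{x_k}$ remain normal charts. Then $\M(x)$ is smooth in $s$. If $v=\sum b_iG(x_i,\cdot)$ and dots denote derivatives at $s=0$, then
\begin{equation}\label{e:had}
\sum_{i,j}\dot\M_{ij}b_ib_j=\omega^{-1}\dot Q(v).
\end{equation}
\end{enumerate}
\end{lem}

\begin{pf}
1. A chart with $E=O_3$ can be built from the terms of weight at most two of the structure, so the charts converge. Then $r_x$ converges in $L^3$, uniformly in $x$, and $L$ converges in norm as an operator $\mathcal S^3_2\to L^3$. Now use \eqref{e:green}.

2. Both $r_{x_i}\in L^3$ and $L^{-1}$ are smooth in $s$, while $\Gamma_{x_i}$ is fixed. Let $d$ be the distance to $\{x_1,\dots,x_k\}$. Since $\dot E=O_3$, we have
\begin{equation}\label{e:Qdot}
\dot Q(u)=\int_M\Big(\dot g(\nabla u,\nabla u)+\tfrac14\dot Ru^2\Big),\qquad |\dot g|\le Cd^3,\quad|\dot R|\le Cd .
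\end{equation}
For $u=v$ the integrand is $O(d^{-3})$, which is integrable in homogeneous dimension four. The function $\dot v=-L^{-1}(\dot Lv)$ is continuous, and Green's formula gives
$$\sum\dot\M_{ij}b_ib_j=-\sum b_i\dot v(x_i)=\omega^{-1}\int v\,\dot Lv .$$
We integrate by parts on $\{d>r\}$. The boundary term is $O(r)$, and \eqref{e:had} follows.
\end{pf}

Let $\PP_k$ be the manifold of pairs $p=(x,b)$, made of $k$ distinct points $x_i$ and weights $b_i>0$, modulo permutations. We put
$$G_p=\sum b_iG(x_i,\cdot),\qquad F(p)=\sum\M_{ij}(x)b_ib_j .$$
The next statement collects results of Afeltra (\cite{Af1} and \cite[Section 3]{Af2}), which rest on the Liouville theorem of \cite{CLMR}. They assume nothing about the mass.

\begin{pro}\label{p:blow}
Let $0\le\tau_\nu\to0$, and let $u_\nu>0$ solve $Lu_\nu=u_\nu^{3-\tau_\nu}$ with $\max u_\nu\to\infty$. Along a subsequence there are local maxima $x_1^\nu,\dots,x_k^\nu$ of $u_\nu$, converging to distinct points $x_1,\dots,x_k$, with the following properties. Put $\mu_i^\nu=1/u_\nu(x_i^\nu)$ and $\e_\nu=\mu_1^\nu$. Then:
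\begin{enumerate}
\item $\e_\nu\to0$, $\ \mu_i^\nu/\e_\nu\to b_i\in(0,\infty)$, and $\tau_\nu=O(\e_\nu^2)$;
\item $(\Phi_{x_i^\nu}\circ\delta_{\mu_i^\nu})^*u_\nu\to U$ in $C^2_{loc}(\Hh)$;
\item $|\nabla^ju_\nu|\le C\e_\nu(\e_\nu+d_\nu)^{-2-j}$ for $j=0,1$, where $d_\nu$ is the distance to $\{x_1^\nu,\dots,x_k^\nu\}$;
\item $u_\nu/\e_\nu\to G_{(x,b)}$ in $C^2_{loc}(M\setminus\{x_1,\dots,x_k\})$.
\end{enumerate}
\end{pro}

\section{The critical points at infinity}

\subsection{Locating the blow-up points}

Let $p_s=(x(s),b(s))$ be a smooth family in $\PP_k$ with $p_0=p$. By cutting off contact Hamiltonians, we find contact diffeomorphisms $\psi_s$ of $M$, depending smoothly on all the data, with $\psi_0=\mathrm{id}$ and
\begin{equation}\label{e:move}
\psi_s\circ\Phi_{x_i}\circ\delta_{b_i}=\Phi_{x_i(s)}\circ\delta_{b_i(s)}\quad\mbox{near }0 .
\end{equation}
The charts $\Phi_{x_i}$ are then normal for every $J_s=\psi_s^*J$. In particular \eqref{e:Qdot} holds, even if the points move in the Reeb direction. Since
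$$(\Phi_{x_i}\circ\delta_{b_i})^*G_p=|\xi|^{-2}-b_i(\M b)_i+o(1),$$
we have $F_{J_s}(p)=F_J(p_s)$. So Lemma \ref{l:green} shows that $F$ is smooth and that
\begin{equation}\label{e:dF}
dF(p)\,\dot p=\omega^{-1}\dot Q(G_p).
\end{equation}
The same device applies when $J$ varies too. It shows that $\M$ is jointly smooth along smooth families of structures, and that it depends continuously on $J\in\mathcal J$ in $C^1_{loc}$.

Write $\psi_s^*\theta=\lambda_s\theta$, so that $\lambda_s(x_i)=(b_i(s)/b_i)^2$. For every $u\in H$, a change of variables gives
$$I_\tau((\psi_s)_*u)=\frac12Q_{J_s}(u)-\frac1{4-\tau}\int\lambda_s^{\tau/2}u_+^{4-\tau}.$$
Therefore
\begin{equation}\label{e:poh}
\frac d{ds}\Big|_{s=0}I_\tau((\psi_s)_*u)=\frac12\dot Q(u)-\frac{\tau}{2(4-\tau)}\int\dot\lambda\,u_+^{4-\tau}.
\end{equation}
We define
$$\Psi(p)=\frac\omega2F(p)-\frac S4\sum_i\log b_i .$$

\begin{pro}\label{p:bal}
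In Proposition \ref{p:blow}, assume that $\tau_\nu/\e_\nu^2\to\ell$. If $\ell=0$, then $\rho_k(x)=0$ and $d\rho_k(x)=0$. If $\ell>0$, then $(x,b/\sqrt\ell)$ is a critical point of $\Psi$.
\end{pro}

\begin{pf}
Fix a tangent vector $\dot p$ at $p=(x,b)$. Apply \eqref{e:poh} to $u_\nu$, with families \eqref{e:move} based at $(x^\nu,b)$ which converge smoothly to one with velocity $\dot p$. The left side vanishes, because $u_\nu$ is a smooth critical point. By \eqref{e:Qdot} and Proposition \ref{p:blow}(3), the integrand of $\e_\nu^{-2}\dot Q(u_\nu)$ is bounded by $Cd_\nu^{-3}$, so it is uniformly integrable. Hence $\e_\nu^{-2}\dot Q(u_\nu)\to\dot Q(G_p)$. The measures $u_\nu^{4-\tau_\nu}\theta\wedge d\theta$ converge to masses $S$ at the points $x_i$. With \eqref{e:dF} we get
$$\frac\omega2\,dF(p)\,\dot p=\frac{\ell S}4\sum_i\frac{\dot b_i}{b_i}.$$
For $\ell>0$ this is the assertion, by homogeneity. For $\ell=0$ it says that $\M(x)b=0$ and $d_xF(p)=0$. By the Perron--Frobenius theorem, the positive eigenvector $b$ belongs to the least eigenvalue. Thus $\rho_k(x)=0$ and $d\rho_k(x)=|b|^{-2}d_xF(p)=0$.
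\end{pf}

\subsection{Reduction to finite dimensions}

For $p\in\PP_k$ and small $\e>0$, put
$$\Phi_{p,i}=\Phi_{x_i}\circ\delta_{\e b_i},\qquad W_p=\sum_i(\Phi_{x_i})_*\big(\kappa\,(\delta_{\e b_i})_*U\big).$$
By \cite{MU}, the form $\int\varphi(L_0-3U^2)\varphi$ on $\Hh$ has index one, and its kernel is spanned by the derivatives $V_1,\dots,V_4$ of $U$ under translations and dilations. We use the affine subspaces
$$N_p=\Big\{u\in H:\ \int_{\Hh}(\Phi_{p,i}^*u-U)\,\kappa V_a=0\ \mbox{ for }i\le k,\ a\le4\Big\}.$$
They contain $W_p$ and are unaffected by rotations of the charts. They are chosen so that \eqref{e:move} gives $(\psi_s)_*N_p=N_{p_s}$ exactly.

\begin{pro}\label{p:red}
Let $\mathcal O$ be a relatively compact open subset of $\PP_k$. For every sufficiently small $\delta>0$, the following holds when $\e$ is small and $\tau\in\{0,\e^2\}$.
\begin{enumerate}
\item The balls $B_p=\{u\in N_p:\|u-W_p\|<2\delta\}$, $p\in\mathcal O$, are the fibres of a smooth fibration of an open set $\mathcal B\subset H$. If $p_\e\to p\in\mathcal O$ and $\|u_\e-W_{p_\e}\|\to0$, then eventually $u_\e\in\mathcal B$.
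\item $I_\tau|_{B_p}$ has a unique critical point $u_p$. It is nondegenerate of index $k$, and the gradient of $I_\tau|_{B_p}$ at $u$ has norm at least $c\|u-u_p\|$.
\item The function $f(p)=I_\tau(u_p)$ is of class $C^2$, and its critical points correspond to those of $I_\tau$ in $\mathcal B$. Uniformly on $\mathcal O$, $\ \|u_p-W_p\|=O(\e)$ and
$$\e^{-2}df\to\tfrac\omega2\,dF\quad\mbox{if }\tau=0,\qquad\e^{-2}df\to d\Psi\quad\mbox{if }\tau=\e^2 .$$
\end{enumerate}
All this is uniform for $J$ in a compact smooth family.
\end{pro}

\begin{pf}
The first two parts follow the usual scheme \cite{BC}.

1. Describe $p'$ near $p$ by the rescaled parameters $(\Phi_{p,i}^{-1}(x_i'),b_i'/b_i)$. As $\e\to0$, the maps $\Phi_{p,i}^{-1}\circ\Phi_{p',i}$ converge smoothly, up to rotations, to the corresponding translations and dilations. Let $\|u-W_p\|<2\delta$, and regard the $4k$ equations $u\in N_{p'}$ as equations for these parameters. Their Jacobian is, up to signs, close to $k$ copies of the invertible matrix $(\int\kappa V_aV_{a'})$, and their second derivatives are bounded. Also, $\|W_p-W_{p'}\|<4\delta$ forces the rescaled parameters to be close to $(0,1)$. The inverse function theorem gives the claim.

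2. On $\Hh$, the four linear conditions define a complement of the kernel, on which the model form is invertible with index one. The $k$ bubbles concentrate at separated points, and $\e^\tau\to1$. So $I_\tau''(W_p)$ is uniformly invertible with index $k$ on the direction of $N_p$. Moreover $I_\tau''$ is uniformly continuous on bounded sets, and $I_\tau'(W_p)\to0$. The contraction principle applies.

3. Regularity and the correspondence of critical points follow from the implicit function theorem. For the limits we argue along sequences $\e\to0$ with $p$ convergent. We have $|LW_p-W_p^3|\le C\e/d$, so $\e^{-1}(LW_p-W_p^3)\to\sum b_ir_{x_i}$ in $L^3$. Set $\widetilde W=L^{-1}(W_p^3)$ and $\Gamma_p=\sum b_i\Gamma_{x_i}$. By \eqref{e:green},
$$\e^{-1}(\widetilde W-W_p)\to G_p-\Gamma_p\quad\mbox{in }H\cap C^0 .$$
In particular $\Phi_{p,i}^*(\widetilde W-W_p)=O(\e^2)$, so the distance from $\widetilde W$ to $N_p$ is $O(\e^2)$. Since $\|W_p^2\|_{L^{4/3}}=O(\e)$, we also have
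$$\|I_\tau'(\widetilde W)\|\le C\|W_p^3-\widetilde W^{3-\tau}\|_{L^{4/3}}\le C\e^2|\log\e| .$$
Part 2 now yields
$$u_p=W_p+\e(G_p-\Gamma_p)+o(\e)\quad\mbox{in }H .$$
By \eqref{e:Qdot}, $\dot Q$ is continuous for the norm $(\int d^3|\nabla u|^2+d\,u^2)^{1/2}$. In this norm $W_p/\e\to\Gamma_p$, by dominated convergence. Hence $\e^{-2}\dot Q(u_p)\to\dot Q(G_p)$.

Finally, $f(p_s)$ is the critical value of $u\mapsto I_\tau((\psi_s)_*u)$ on the fixed space $N_p$. So $df(p)\dot p$ is the right side of \eqref{e:poh} at $u=u_p$. We divide by $\e^2$ and use \eqref{e:dF}.
\end{pf}

\section{Proof of the main results}

We begin with the transversality needed for the genericity statements. Let $T_{11}$ denote the pseudohermitian torsion.

\begin{df}
A structure $J$ is static if, on some nonempty open set, there are a contact form, a real function $\varphi$ without zeros and a constant $c$ such that
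\begin{equation}\label{e:static}
\varphi_{11}=iT_{11}\varphi,\qquad\Delta\varphi=c\,\varphi .
\end{equation}
\end{df}

The next lemma is in the spirit of the non-genericity of static metrics \cite{BCS}.

\begin{lem}\label{l:static}
\begin{enumerate}
\item Every smooth path in $\mathcal J$ can be approximated by paths of non-static structures. In particular these structures are dense.
\item Let $J$ be non-static. Suppose that $u>0$ and $\varphi\not\equiv0$ satisfy $Lu=cu^3$ and $L\varphi=3cu^2\varphi$ on an open set. Then $\dot Q(u,\varphi)\ne0$ for some variation of $J$ with compact support in that set.
\end{enumerate}
\end{lem}

\begin{pf}
1. We count ordinary $N$-jets at a point. Those of CR structures form a manifold of dimension $N^3/3+O(N^2)$.

Suppose \eqref{e:static} holds, and take Darboux coordinates for the contact form in question. Then \eqref{e:static} is a quasilinear system of three real equations, of first order in $E$ and second order in $\varphi$. The torsion is an invertible multiple of $\partial_t\bar E$, and all the other derivatives that occur are horizontal. Consider the covector $\theta_0+\sigma\alpha$, with $\alpha$ horizontal of length one. The principal symbol there has the block form
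$$\begin{pmatrix}\varphi B+O(\sigma)&O(\sigma^2)\\O(\sigma)&\sigma^2\end{pmatrix}$$
with $B$ invertible. It is invertible for small $\sigma\ne0$. Hence some plane with rational normal $n$ is non-characteristic, and the system can be solved for $\partial_nE$ and $\partial_n^2\varphi$. By differentiation, the $N$-jet of $E$ is a smooth function of $c$ and of $O(N^2)$ Taylor coefficients of the Cauchy data on that plane.

The change to Darboux coordinates enters through the $(N+1)$-jet of a contact transformation. These jets depend on $N^3/6+O(N^2)$ parameters, since a contact vector field is determined by one function. So the jets of $J$ at points where \eqref{e:static} holds lie in countably many smooth images of manifolds whose dimension is too small by $N^3/6-O(N^2)$. For large $N$ this exceeds $4=\dim(M\times[0,1])$. Thom's transversality theorem gives the claim.

2. After a conformal change we may assume $u=1$, so that $\Delta\varphi=-2c\varphi$. For a fixed contact form, the first variation of the total Webster curvature is a nondegenerate pairing of $\dot J$ with the torsion \cite{CL}. By the transformation law of the torsion \cite{Lee}, $\dot Q(v)$ is therefore the pairing of $\dot J$ with
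$$v^2T_{11}+2ivv_{11}-6iv_1^2 .$$
The derivative of this expression at $v=1$ in the direction $\varphi$ is $2(T_{11}\varphi+i\varphi_{11})$. If it vanished identically, \eqref{e:static} would hold on $\{\varphi\ne0\}$.
\end{pf}

\begin{pfn}{Theorem \ref{t:comp}}
Under $(C)$, Proposition \ref{p:bal} with $\tau_\nu=0$ shows that the solutions are uniformly bounded. Testing $(P)$ with the first eigenfunction of $L$ bounds $\max u$ from below. Harnack's inequality and subelliptic estimates then give compactness.

The separation of the points in $\{\rho_k\ge0\}$ is locally uniform in $J$, and $\rho_k$ depends continuously on $J$ in $C^1_{loc}$. So $(C)$ is an open condition.

For density, start from a non-static $J$. Suppose $\rho_k(x)=0$, and let $b$ be the positive unit null vector of $\M(x)$. Apply Lemma \ref{l:static} with $c=0$ and $u=\varphi=G_{(x,b)}$. By \eqref{e:had}, we get a variation supported away from the $x_i$ with $\dot\rho_k(x)\ne0$. By compactness, there is a finite dimensional family $J_s$ such that $0$ is a regular value of every $(s,x)\mapsto\rho_k(x)$ for small $s$. By Sard's theorem, $J_s$ satisfies $(C)$ for almost every small $s$.

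Finally, let $\mathcal J_m$ be the set of structures for which all solutions with $\max u\le m$ are nondegenerate. These solutions form a compact set, locally uniformly in $J$, so $\mathcal J_m$ is open. Near a non-static $J$, Lemma \ref{l:static} with $c=1$ gives a finite dimensional family for which $(s,u)\mapsto L_su-u^3$ is a submersion at all these solutions. Its zero set is a finite dimensional manifold there, and Sard's theorem for the projection to $s$ shows that $\mathcal J_m$ is dense. The structures in $\bigcap_m\mathcal J_m$ which satisfy $(C)$ form the required residual set.
\end{pfn}

\begin{pfn}{Theorem \ref{t:morse}}
{\it Step 1: the function $\Psi$.} At a critical point of $\Psi$ we have
\begin{equation}\label{e:Mb}
(\M(x)b)_i=\frac S{4\omega b_i},\qquad i=1,\dots,k .
\end{equation}
Pairing with the positive eigenvector shows that $x\in\Omega_k$. For such $x$, the function $\Psi(x,\cdot)$ is proper and has positive definite Hessian. Let $b(x)$ be its minimum point and $e(x)$ its minimum.

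Let $x\to\bar x\in\partial\Omega_k$. By \eqref{e:Mb}, $\M_{ii}b_i^2\ge S/4\omega$, so the $b_i$ are bounded below. The same pairing gives $|b(x)|\to\infty$. Hence $b(x)/|b(x)|$ tends to the positive null vector of $\M(\bar x)$, and
$$|b(x)|^{-2}de(x)\to\tfrac\omega2\,d\rho_k(\bar x)\ne0 .$$
So $e$ and $h_k$ both increase along the gradient of $\rho_k$ near $\partial\Omega_k$. Interpolate between $e$ and $h_k+C$, with $C$ large, by a monotone cut-off function of $\rho_k$. This gives a function $\tilde e$ which equals $e$ outside a compact subset of $\Omega_k$ and has the same critical points and indices as $h_k$.

Put $\widetilde\Psi=\Psi+(\tilde e-e)\,\gamma(\Psi-e)$. Here $\gamma$ has compact support, equals $1$ near $0$, and satisfies $|\gamma'|\sup|\tilde e-e|<1$. Then $\widetilde\Psi=\Psi$ outside a compact subset of $\PP_k$. The derivative of $\widetilde\Psi$ in $b$ vanishes only at $b=b(x)$, and near these points $\widetilde\Psi=\tilde e+(\Psi-e)$. Thus $\widetilde\Psi$ is a Morse function whose critical points correspond to those of $h_k$, with equal indices.

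{\it Step 2: the subcritical solutions.} For each $k$ with $\Omega_k\ne\emptyset$, choose a connected relatively compact open set $\mathcal O_k\subset\PP_k$ and a cut-off function $\beta_k\in C_c^\infty(\mathcal O_k)$. We require $\beta_k=1$ near the critical set of $\Psi$ and near the support of $\widetilde\Psi-\Psi$. Apply Proposition \ref{p:red} with $\tau=\e^2$, and call the resulting open sets $\mathcal B_k$.

Consider positive critical points of $I_\tau$ with $\tau\to0$. A uniformly bounded sequence subconverges to an element of $\mathcal S$. For an unbounded one, $(C)$ forces $\ell>0$ in Proposition \ref{p:bal}. Then Proposition \ref{p:blow} gives $\|u_\nu-W_{p_\nu}\|\to0$, with $p_\nu$ tending to a critical point of $\Psi$. Hence, for small $\tau$, the nonzero critical points of $I_\tau$ consist of a compact set $\mathcal S_\tau$ close to $\mathcal S$ and of points in the sets $\mathcal B_k$. For small $\delta$ all these sets are mutually disjoint.

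{\it Step 3: modifying the functional.} On $\mathcal O_k$ we have $f=c_\tau+\tau(\Psi+o(1))$ in $C^1$, for some constant $c_\tau$. Put $g=\beta_k(c_\tau+\tau\widetilde\Psi-f)$, so that $g=O(\tau)$. For small $\tau$, the critical points of $f+g$ are exactly those of $\widetilde\Psi$, and near them $f+g=c_\tau+\tau\widetilde\Psi$. Define
$$\tilde I(u)=I_\tau(u)+g(p)\,\gamma_0\big(\|u-W_p\|^2/\delta^2\big)\quad\mbox{for }u\in B_p,$$
where $\gamma_0=1$ on $[0,\frac12]$ and $\gamma_0=0$ on $[1,\infty)$. Outside the sets $\mathcal B_k$ put $\tilde I=I_\tau$.

Where $\gamma_0'\ne0$, the gradient of $I_\tau|_{B_p}$ has norm at least $c\delta$, while that of the new term is $O(\tau/\delta)$. So $u_p$ remains the only critical point on $B_p$. Consequently the critical points of $\tilde I$ in the sets $\mathcal B_k$ are nondegenerate, correspond to the elements $y\in\mathcal F$, and have index $\iota(y)$.

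The modification has bounded support. There the gradient of $\tilde I$ is a scalar $1+O(\tau/\delta^2)$ times $u$, plus a compact map. Since $\tau>0$, the $C^2$ functional $\tilde I$ satisfies the Palais--Smale condition.

{\it Step 4: counting.} For small $a>0$ we have $\{\tilde I\le a\}=\{I_\tau\le a\}$. By considering rays from the origin, we see that this set has two components. One is a star-shaped neighbourhood of $0$. The other is homotopy equivalent to the contractible set $\{u:u_+\ne0\}$. So the pair $(H,\{\tilde I\le a\})$ has Poincar\'e polynomial $t$.

If the solutions of $(P)$ are nondegenerate, the implicit function theorem gives an index preserving bijection $\mathcal S\to\mathcal S_\tau$. The Morse relations for $\tilde I$ (see \cite{Ch}) are then \eqref{e:morse}.

In general, we make the critical points near $\mathcal S_\tau$ nondegenerate by a Marino--Prodi perturbation \cite{Ch}. Their signed count is the degree of the gradient of $I_\tau$ around $\mathcal S_\tau$. This equals $\deg(J)$, by homotopy invariance and commutativity of the degree. On the other hand, Lefschetz duality gives
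$$\sum_{y\in\mathcal F\cap\Omega_k}(-1)^{\iota(y)}=(-1)^k\chi(\overline\Omega_k,\partial\Omega_k)=(-1)^{k+3k}\chi(\Omega_k)=\chi(\Omega_k).$$
Setting $t=-1$ in the Morse relations proves \eqref{e:deg}.
\end{pfn}

We end this section with the converse announced in the introduction.

\begin{pro}\label{p:conv}
Let $J\in\mathcal J$ be non-static, and suppose that $\rho_k(x)=0$ and $d\rho_k(x)=0$. Then there are $J_\nu\to J$ and solutions $u_\nu$ of $(P)$ for $J_\nu$ such that $u_\nu^4\,\theta\wedge d\theta$ converges to the sum of masses $S$ at $x_1,\dots,x_k$.
\end{pro}

\begin{pf}
Let $b$ be a positive null vector of $\M(x)$, and put $p=(x,b)$. Then $dF(p)=0$. The derivative $\varphi$ of $G_p$ along any $\dot p\ne0$ is not zero, since $L\varphi$ is a nonzero distribution supported at the $x_i$. For variations of $J$ supported away from the $x_i$, \eqref{e:had} shows that the variation of $dF(p)\dot p$ is $2\omega^{-1}\dot Q(G_p,\varphi)$. By Lemma \ref{l:static}, there is therefore a $4k$-parameter family $J_s$ for which $s\mapsto dF_{J_s}(p)$ is a local diffeomorphism at $0$. Proposition \ref{p:red} with $\tau=0$ and the Brouwer degree give $s_\e\to0$ with $df(p)=0$. The functions $u_p$ are the required solutions.
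\end{pf}

\section{A realization result}

In this section we prove Theorem \ref{t:ex} by inserting small copies of one CR sphere into another.

We use two structures $J_\pm\in\mathcal J$ on $\mathbb S^3$, both standard near a point. For $J_+$, take a non-spherical small perturbation of the unit sphere of $\mathbb C^2$, supported away from a point, and apply Gray's theorem. By \cite{CMY1,T}, it has $A>0$ everywhere.

For $J_-$, start from a Rossi sphere close to the standard one. By \cite{CMY2} it has $A<0$. By Lemma \ref{l:chart}, after a contact diffeomorphism close to the identity it has $E=O_4$ in a Cayley chart. Cutting $E$ off at radius $r$ changes its horizontal derivatives of order at most three by $O(r)$. For small $r$, Lemma \ref{l:green} and \eqref{e:green} show that the resulting structure $J_-$ satisfies
\begin{equation}\label{e:minus}
A_x<0,\qquad A_xA_y<G(x,y)^2\quad\mbox{for all }x\ne y .
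\end{equation}
Scaling the deformation tensor joins $J_-$ to the standard structure inside $\mathcal J$, through structures which are standard near the given point.

Let $B$ be one of the structures $J_\pm$. Identify a standard region of $B$ with $\{|\xi|<1\}$, and take $\theta=\theta_0$ there. Let $P$ be the other structure. By the Cayley transform, regard $P$ as a structure on $\Hh$ which is standard outside the unit ball. Let $G^P$ and $A^P$ refer to the form $\theta_0$. The Green's function with pole at infinity becomes a positive solution of $L_Ph=0$ with
$$h=1+m|\xi|^{-2}+O(|\xi|^{-3}),$$
where $m$ has the sign of the mass of $P$.

Fix distinct points $\xi_1,\dots,\xi_N\in\Hh$ and weights $c_j>0$. For small $\eta>0$, let $D_j$ be the ball of centre $y_j=\delta_{\sqrt\eta}\,\xi_j$ and radius $\eta_j=\sqrt{c_j}\,\eta$. Let $P_j$ be the copy of $P$ translated and dilated to $D_j$. Define $J_\eta$ to be $P_j$ on $D_j$ and $B$ elsewhere. Write $d_x$ for the distance from $x$ to $\{y_1,\dots,y_N\}$.

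\begin{lem}\label{l:glue}
For small $\eta$ we have $J_\eta\in\mathcal J$, and the following holds.
\begin{enumerate}
\item If $d_x,d_y\ge C_0\eta$, with $C_0$ large, then
$$G^\eta(x,y)-G^B(x,y)=m\sum_j\eta_j^2\,G^B(x,y_j)G^B(y_j,y)+O\Big(\frac{\eta^3}{d_x^2d_y^2}\Big(\frac1{d_x}+\frac1{d_y}\Big)\Big).$$
\item If $x=y_j\cdot\delta_{\eta_j}\xi$ with $\xi$ bounded, then $G^\eta(x,\cdot)=G^{P_j}(x,\cdot)+O(\eta^{-1})$ on the ball of radius $\frac12$. In particular $\eta_j^2A^\eta_x\to A^P_\xi$ uniformly.
\end{enumerate}
\end{lem}

\begin{pf}
Let $f$ be bounded and $L_0$-harmonic on the doubled ball $2D_j$. Let $S_jf$ be the function on $\Hh$ which vanishes at infinity and solves $L_{P_j}S_jf=-(L_{P_j}-L_0)f$. Put $\sigma_jf=\omega^{-1}L_0S_jf$. It is supported in $\overline D_j$, and scaling gives $|\sigma_jf|\le C\eta^{-2}\sup|f|$. Since $S_j1$ is the rescaled function $h-1$, we have $\int\sigma_j1=m\eta_j^2$. Set
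$$\hat S_jf=\int G^B(\cdot,y)\,\sigma_jf(y).$$
Then $\hat S_jf-S_jf$ is harmonic and $O(\eta^2\sup|f|)$ near $D_j$. On $2D_i$ with $i\ne j$, the function $\hat S_jf$ is harmonic and $O(\eta\sup|f|)$. Hence, for harmonic data $f_j^0$, the system
$$f_j=f^0_j+(\hat S_j-S_j)f_j+\sum_{i\ne j}\hat S_if_i\quad\mbox{on }2D_j$$
has a solution with $f_j=f_j^0+O(\eta\max_i\sup|f_i^0|)$.

Suppose that the $f_j^0$ are the restrictions of one function $v$. Then $u=v+\sum\hat S_jf_j$ equals $f_j+S_jf_j$ on $2D_j$, and so $L_\eta u=L_Bv$.

First take $v>0$ with $L_Bv\ge0$ supported outside the chart. Since $\inf h>0$, the function $u$ is positive for small $\eta$. It is a supersolution and not a solution, so $J_\eta\in\mathcal J$.

Next take $v=G^B(x,\cdot)$, so that $u=G^\eta(x,\cdot)$. On $2D_j$ the function $v$ is $O(d_x^{-2})$ and has oscillation $O(\eta d_x^{-3})$. The same holds with $y$ in place of $x$. This gives part 1.

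For part 2, cut $G^{P_j}(x,\cdot)$ off in the region $\frac12<|\xi|<1$, and remove the error by adding a function $w=O(1)$ obtained from $L_B^{-1}$. Call the result $v$. Take $f_j^0=w$, and $f_i^0=v=O(\eta^{-1})$ for $i\ne j$. Then $G^\eta(x,\cdot)=v+\sum\hat S_if_i$, and the sum is $O(\eta^{-1})$.
\end{pf}

\begin{lem}\label{l:top}
Given $a>0$ and an integer $\chi_0$, one can choose the $\xi_j$ and $c_j$ so that $a$ is a regular value of $V(\xi)=\sum c_j|\xi_j^{-1}\xi|^{-4}$ and $\chi(\{V\ge a\})=\chi_0$. The poles are included in $\{V\ge a\}$.
\end{lem}

\begin{pf}
Let $Y$ be a compact smooth domain. Then $\int_Y|\zeta^{-1}\xi|^{-4}d\zeta=\infty$ for every $\xi\in Y$, since the dilations of $Y$ about $\xi$ contain, in the limit, a half-space or the inside of a paraboloid. Truncating the kernel and taking Riemann sums, we find poles in $Y$, of arbitrarily small total weight, for which $V>a$ on $Y$.

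Apply this to an unknotted handlebody $Y$ of genus $g$, and scale the weights slightly so that $a$ is a regular value. Then $D=\{V\ge a\}$ lies in a regular neighbourhood $Y'$ of $Y$. The function $V$ is subharmonic off its poles, so each component of $D$ contains a pole. Hence $D$ is connected.

Let $\hat D$ be the union of $D$ with the bounded components of its complement. Since $Y\subset\hat D\subset Y'$, its Betti numbers satisfy $b_0=1$, $b_1\ge g$ and $b_2=0$. So $\chi(\hat D)\le1-g$. Fill the bounded components by adding poles of very small total weight, as above. The new set $\{V\ge a\}$ is isotopic to $\hat D$.

Finally, each further pole of very small weight placed outside this set adds a ball, and raises the Euler characteristic by one. It suffices to start with $1-g\le\chi_0$.
\end{pf}

\begin{pfn}{Theorem \ref{t:ex}}
1. Take $B=J_-$ and $P=J_+$, so that $m>0$. Choose $V$ by Lemma \ref{l:top} with $a=-A^B_0/m$. For $d_x\ge C_0\eta$, Lemma \ref{l:glue} gives
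\begin{equation}\label{e:Aeta}
A^\eta_x-A^B_x=\big(m+O(\eta/d_x)\big)\sum_j\eta_j^2\,G^B(x,y_j)^2 .
\end{equation}
If $C_0$ is large, this is positive and comparable to $\eta^2d_x^{-4}$. For $d_x\le C_0\eta$, part 2 of the lemma gives $A^\eta_x>0$. Thus $A^\eta_x>0$ for $d_x\le c\sqrt\eta$, and $A^\eta_x<0$ for $d_x\ge C\sqrt\eta$.

In the remaining region write $x=\delta_{\sqrt\eta}\,\xi$. By \eqref{e:Aeta}, $A^\eta_x\to m(V(\xi)-a)$. The convergence is $C^1$, because in these variables $G^\eta-G^B$ is locally bounded and harmonic in each argument. So $0$ is a regular value of $\rho_1$, and the complement of $\Omega_1$ is isotopic to $\{V\ge a\}$. Therefore
$$\chi(\Omega_1)=\tfrac12\chi(\partial\Omega_1)=\chi_0 .$$

Suppose that $\rho_k(x)\ge0$ with $k\ge2$. Then $A^\eta_{x_i}\le0$, so $d_{x_i}\ge c\sqrt\eta$. It follows that $|A^\eta_{x_i}|\le|A^B_{x_i}|$ and $G^\eta(x_1,x_2)\ge G^B(x_1,x_2)-O(\sqrt\eta)$. By \eqref{e:minus}, a principal minor of $\M(x)$ is negative for small $\eta$, which is impossible. Hence $(C)$ holds, and \eqref{e:deg} gives $\deg(J_\eta)=-1-\chi_0$.

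2. Take $B=J_+$, $P=J_-$ and $N=k$. By Lemma \ref{l:glue}, the matrix $\M(y_1,\dots,y_k)$ has diagonal entries at least $c\eta^{-2}$, and its other entries are $O(\eta^{-1})$. So $\max\rho_k>0$.

Now deform $P$ to the standard structure. The proof that $J_\eta\in\mathcal J$ is uniform along this deformation. We obtain a path in $\mathcal J$ ending at $J_+$, where $\max\rho_k<0$. By Lemma \ref{l:static}, we may assume that the path consists of non-static structures. Since $\rho_k\to-\infty$ at collisions, $\max\rho_k$ is attained and is continuous along the path. It therefore vanishes for some structure, and Proposition \ref{p:conv} applies at a maximum point.
\end{pfn}

\end{document}
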